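\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Lag}{\mathcal{L}}

\title{\textbf{Disclosure and Its Privacy Externality:\\ Proofs by Direct Revenue Bounds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A seller can use a customer's record to win him a discount from another seller, and charge him for it. \citet{Sun} determines when this pays, how the discount is rationed among a continuum of types, and which correlated customers gain or lose. We give simpler proofs of these three theorems. With two types, one revenue inequality yields the disclosure region, the optimal mechanism, uniqueness, and the converse. With uniformly distributed types, one change of variables replaces ironing and supergradients, and it covers the interior and corner solutions together. The externality is read off the probability that a low-value customer trades.

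\medskip
\noindent\textsc{Keywords}: information design, sequential contracting, screening, privacy externality.\\
\textsc{JEL}: D82, D83.
\end{abstract}

\section{Introduction}

A customer will pay more today if his purchase may earn him a lower price elsewhere tomorrow. A firm that controls his record can arrange this by placing him in a group that the next seller prefers to discount. Two things limit the scheme. The next seller must find the discount worthwhile, and the customer must not gain by misrepresenting himself. The scheme also affects bystanders, since one customer's record is evidence about others.

When does such disclosure pay, what form does it take, and who bears it? \citet{Sun} answers these questions in three theorems. The third, on incidence, is presented there as the central result. It is stated for the disclosure rule found in the first, and the second has the hardest proof. We therefore prove all three, under the same numbers and without assuming any result of that paper.

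The first proof concerns a buyer with two types. Let $\phi_L$ and $\phi_H$ be the probabilities with which the two types are discounted. We show that
\[
\text{revenue}\ \le\ \text{monopoly profit}+B\,\phi_L-A\,(\phi_L-\phi_H)
\]
for explicit constants $A$ and $B$, in every environment. The theorem follows from this inequality and its equality case. The original proof adjusts the instruments one at a time, solves separate programs according to whether the low type is served, and describes a new feasible set when the prior is already discounted. It signs the gain from disclosure with a polynomial identity in four variables. Here one bound serves all these cases, and the sign comes from comparing two products factor by factor.

The second proof concerns a continuum of types, and the saving is largest here. The original argument builds a concave pointwise value, irons its maximizer, selects supergradients, and integrates by parts against a monotone function. The corner solution needs a second selection and a second verification. We instead bound the integrand directly. What remains is the difference of two weighted integrals of one nondecreasing function. Once both are rescaled to $[0,1]$, one integrand lies below the other.

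The third proof uses the fact that prices affect surplus only through trade with low-value customers. This gives one formula for gains and losses alike. The original proof of this step is already short, so the main saving lies in deriving the rule to which it applies.

Section~\ref{sec:example} works an example and Section~\ref{sec:model} sets up the model. Sections~\ref{sec:binary}--\ref{sec:pop} state the theorems, and Section~\ref{sec:conc} concludes. All proofs are in the Appendix.

\subsection{Related literature}

The model and the three theorems are due to \citet{Sun}, whose proofs are the only earlier ones we know. Two preliminary reductions also come from that paper and are rederived here: the aggregation of the downstream seller's incentives into one constraint, and the single index that combines supply with discount odds. We also keep its device of pricing that constraint with a multiplier. The sequential-contracting framework goes back to \citet{CP}, and the replacement of a signal by a recommended action is standard in persuasion \citep{KG}.

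Our tools are elementary. The two-type bound starts from the textbook pair of constraints, participation of the low type and truth-telling of the high type \citep{LM}. The rescaling inequality is an instance of first-order stochastic dominance. For general distributions we write a monotone allocation as a mixture of cutoffs, an idea familiar from posted pricing \citep{Myerson,RZ} and from the extreme-point approach of \citet{KMS}. Ironing each marginal unit separately is the idea of \citet{Toikka}, and the ordering of the cutoffs is a monotone comparative statics argument of the kind in \citet{Topkis}. Our contribution is the observation that Lemmas~\ref{lem:bound} and~\ref{lem:rescale} replace the original verifications. The only result from this literature that we use without proof is the envelope characterization of incentive compatibility, stated in Appendix~\ref{app:cont}.

\section{A Worked Example}\label{sec:example}

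A customer values each of two goods at $2$ or $1$. His first value is high with probability $2/5$. His second value, which he learns later, is high with probability $4/5$ if the first is high and $2/5$ otherwise. The second seller charges $1$ rather than $2$ when her belief in a high value is at most $1/2$. Her prior is $14/25$, so without disclosure there is no discount and the first seller earns $1$.

For these numbers the revenue bound reads
\[
R\ \le\ 1+\tfrac25\phi_L-\tfrac25(\phi_L-\phi_H)=1+\tfrac25\phi_H .
\]
The second seller accepts the discounted group only if $\phi_H\le\phi_L/2$. Hence $R\le6/5$. Two contracts, each priced at $6/5$, attain this. The low type gets the first good with probability $4/5$ and the discount for sure. The high type gets the good for sure and the discount with probability $1/2$, and is otherwise revealed.

Now consider a bystander whom the second seller believes high with probability $0.48$. Suppose this belief rises to $0.60$ when the first customer is revealed, which has probability $1/5$, and falls to $0.45$ otherwise. After a revelation she is charged $2$, and with probability $0.40$ a trade worth $1$ is lost. The expected loss of surplus is $0.08$.

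\section{Model}\label{sec:model}

A risk-neutral buyer meets seller $S_1$ and then seller $S_2$. Each has one good and no costs, and outside options are zero. The buyer privately knows his value $\theta$ for the first good. His value for the second, learned only on meeting $S_2$, is $H$ with probability $\beta(\theta)$ and $L$ otherwise, where $H>L>0$. Write
\[
\Delta=H-L,\qquad q^*=L/H,\qquad \bar q=\E[\beta(\theta)].
\]
If $S_2$ assigns probability $q$ to the value $H$, she earns $qH$ at price $H$ and $L$ at price $L$. She \emph{discounts}, charging $L$, exactly when $q\le q^*$.

Seller $S_1$ commits to a direct mechanism. A report $b$ determines a supply probability $x(b)$, a payment $t(b)$, and the distribution of a message, which is all that $S_2$ observes. Let $\phi(b)$ be the probability that the message leads to a discount. Type $\theta$ obtains from report $b$ the payoff
\begin{equation}\label{eq:payoff}
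\theta x(b)+\Delta\beta(\theta)\phi(b)-t(b).
\end{equation}
Seller $S_1$ maximizes $R=\E[t(\theta)]$ subject to incentive compatibility and participation. \emph{Privacy} means an uninformative message. Disclosure is \emph{strictly optimal} if some mechanism earns more than every mechanism with privacy.

\begin{lemma}[Obedience]\label{lem:obed}
Every signal satisfies
\begin{equation}\label{eq:obed}
\E[(\beta-q^*)\phi]\ \le\ 0\ \le\ \E[(\beta-q^*)(1-\phi)].
\end{equation}
The left inequality, called obedience, binds if and only if almost every discount message induces the belief $q^*$. If $\min\beta<q^*<\bar q$, every obedient $\phi$ is induced by a signal with two messages.
\end{lemma}

\section{Optimal Disclosure with Two Types}\label{sec:binary}

Let $\theta\in\{L,H\}$, with probability $\mu\in(0,1)$ on $H$. Write $h=\beta(H)$ and $\ell=\beta(L)$, and assume $d=h-\ell>0$. Reports appear as subscripts. Our $\mu,h,\ell,x_b$ are Sun's $\mu_0,\bar H,\bar L,q_1(b)$.

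\subsection{A revenue bound}

Let $M=\max\{L,\mu H\}$ be the monopoly profit on the first good. Put $e=M-\mu H$ and $\delta=\phi_L-\phi_H$.

\begin{lemma}[Revenue bound]\label{lem:bound}
Incentive compatibility and participation imply
\begin{equation}\label{eq:M}
x_H-x_L\ge d\delta \tag{M}
\end{equation}
and
\begin{equation}\label{eq:bound}
R\ \le\ M+\Delta\ell\,\phi_L-(\Delta\mu h+ed)\,\delta .
\end{equation}
For every signal with $\delta\ge0$ the bound is attained. Equality holds exactly when the low type's participation constraint and the high type's incentive constraint bind, $x_H=1$, and
\[
x_L=0\ \text{ if }\mu>q^*,\qquad x_L\in[0,1-d\delta]\ \text{ if }\mu=q^*,\qquad x_L=1-d\delta\ \text{ if }\mu<q^*.
\]
The high type then earns $\Delta(x_L+d\phi_L)$, and the low type's incentive constraint binds if and only if \eqref{eq:M} does.
\end{lemma}

A discount given to both types sells for the low type's valuation $\Delta\ell$. Withholding it from the high type costs $\Delta\mu h$ in payments and a further $ed$ in distorted supply.

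\subsection{The characterization}

When $\ell<q^*<\bar q$, define
\[
\pi=\frac{q^*-\ell}{d},\qquad g=\frac{\bar q-q^*}{\mu(h-q^*)}=1-\frac{\pi(1-\mu)}{\mu(1-\pi)}\in(0,1).
\]
The rule $g^*$ reveals the high type with probability $g$ and pools everyone else. In the pool, the posterior probability of $\theta=H$ is $\pi$ and $S_2$'s belief about the second value is $q^*$.

\begin{theorem}[Binary types; Sun, Theorem 1]\label{thm:binary}
Let $\ell\ne q^*$. Disclosure is strictly optimal if and only if
\begin{equation}\label{eq:region}
\max\{\ell,\mu h\}<q^*<\bar q .
\end{equation}
On this region the optimal signal is $g^*$, uniquely up to relabeling and duplication of messages, and $g^*$ is also optimal when $\theta$ is observable. The high type has $x_H=1$ and the positive rent $\Delta(x_L+d)$.
\begin{itemize}
\item[(i)] If $\mu\ge q^*$, then $x_L=0$ is optimal, with \eqref{eq:M} slack and only the high type's incentive constraint binding. This supply is unique if $\mu>q^*$. At $\mu=q^*$ the optimal supplies form the interval $[0,1-dg]$.
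\item[(ii)] If $\mu<q^*$, then $x_L=1-dg\in(0,1)$, both incentive constraints bind, and the supply distortion costs $(L-\mu H)dg$.
\end{itemize}
Throughout \eqref{eq:region},
\begin{equation}\label{eq:identity}
\begin{split}
&\Delta\mu(q^*-\mu h)-(L-\mu H)(\bar q-q^*)\\
&\qquad=H(1-\mu)\big[\mu q^*(1-h)+(q^*-\mu)(q^*-\ell)\big]>0 .
\end{split}
\end{equation}
Outside \eqref{eq:region} privacy is optimal. If $\bar q\le q^*$, it already yields the discount. If $\bar q>q^*$, it is strictly better than every signal that induces a discount, except at $\mu h=q^*$, where it ties with those for which obedience binds.
\end{theorem}

The identity \eqref{eq:identity} is included because it belongs to the original statement. Our proof of the characterization does not use it.

\section{Continuous Types: Rationing by Rescaling}\label{sec:cont}

Let $\theta\in[0,1]$ have distribution $F$, density $f>0$, and strictly increasing virtual value $\psi=\theta-(1-F)/f$.

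\begin{assumption}[Linear exposure]\label{ass:lin}
$\beta(\theta)=\beta_0+\beta_1\theta$ with $\beta_0\ge0$, $\beta_1>0$, $\beta_0+\beta_1\le1$, and $\beta_0<q^*<\bar q$.
\end{assumption}

\subsection{The reduced program}

Put $c=\Delta\beta_1$ and $z=x+c\phi$. The reduced program is
\begin{equation}\label{eq:P}
\max_{x,\phi:[0,1]\to[0,1]}\ \E[\psi z+\Delta\beta_0\phi]\quad\text{s.t.}\quad z\text{ nondecreasing},\quad \E[(\beta-q^*)\phi]\le0. \tag{P}
\end{equation}
The objective equals Sun's $\E[x\psi+\Delta\phi v]$, where $v=\beta_0+\beta_1\psi$. With a multiplier $\lambda\ge0$ on obedience, the Lagrangian is
\[
\Lag_\lambda=\E[\psi z+s_\lambda\phi],\qquad s_\lambda=\Delta\beta_0-\lambda(\beta-q^*).
\]

The general part of the theorem refers to ironing, which we now define. Write $a^+=\max\{a,0\}$ and $a^-=(-a)^+$. Given $z$, the probability $\phi$ ranges from $(z-1)^+/c$ to $\min\{1,z/c\}$. A \emph{best split} of $z$ takes the upper end where $s_\lambda>0$ and the lower end where $s_\lambda<0$. Under a best split,
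\begin{equation}\label{eq:levels}
\psi z+s_\lambda\phi=\int_0^z\gamma_y\,dy,\qquad
\gamma_y=\psi+\frac{s_\lambda^+}{c}\ind\{y<c\}-\frac{s_\lambda^-}{c}\ind\{y\ge1\}.
\end{equation}
The marginal value $\gamma_y$ is nonincreasing in the level $y\in[0,1+c)$. So the largest pointwise maximizer $z^*$ exceeds $y$ exactly on the set of types $\{\gamma_y\ge0\}$. \emph{Ironing} replaces this set by a best upper interval. That is, an ironing of $z^*$ is a nondecreasing $z$ such that, for almost every $y$, the lower endpoint of $\{z>y\}$ maximizes
\[
G_y(p)=\int_p^1\gamma_y\,dF\qquad\text{over }p\in[0,1].
\]
The endpoint of an empty set is taken to be $1$.

\subsection{The optimal mechanism}

For uniform $F$, let $m=(q^*-\beta_0)/\beta_1\in(0,\frac12)$, so that obedience reads $\int_0^1(\theta-m)\phi\,d\theta\le0$. Let $T_0$ be the unique root in $[m,1)$ of
\begin{equation}\label{eq:root}
2\beta_0(1-T_0)^2=\beta_1(T_0-m),
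\end{equation}
and set
\begin{equation}\label{eq:T}
T=\min\{T_0,2m\},\qquad \bar\phi=\frac{T(2m-T)}{(1-T)(1+T-2m)} .
\end{equation}
The denominator exceeds the numerator by $1-2m$, so $\bar\phi\in[0,1)$. This $\bar\phi$ is the unique solution of
\begin{equation}\label{eq:bind}
\int_0^T(\theta-m)\,d\theta+\bar\phi\int_T^1(\theta-m)\,d\theta=0 .
\end{equation}

\begin{theorem}[Rationing; Sun, Theorem 2]\label{thm:cont}
Under Assumption~\ref{ass:lin}, program \eqref{eq:P} has a solution, and its solutions are the pairs $(x,\phi)$ of the optimal mechanisms.
\begin{itemize}
\item[(i)] A feasible pair solves \eqref{eq:P} if, for some $\lambda\ge0$, it satisfies complementary slackness and maximizes $\Lag_\lambda$ among pairs with $z$ nondecreasing. For each $\lambda$, these maximizers are, up to null sets, the best splits of the ironings of $z^*$. There is an ironing that is constant on every open interval on which $z^*$ is nonincreasing.
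\item[(ii)] Let $F$ be uniform, $c\le1$, $T_0>\frac12$, and $2m\ge\frac12$. Up to null sets, the unique solution is
\begin{equation}\label{eq:sol}
(x,\phi)=\begin{cases}(0,\ 1)&\theta<\frac12,\\ \big(1-c(1-\bar\phi),\ 1\big)&\frac12\le\theta\le T,\\ (1,\ \bar\phi)&\theta>T.\end{cases}
\end{equation}
Obedience binds, with multiplier $\lambda^*=\Delta\beta_0/[\beta_1(T-m)]$, and $z=1+c\bar\phi$ on $[\frac12,1]$. If $T_0\le2m$, then $(1-T)^2=\Delta/(2\lambda^*)$. Otherwise $\bar\phi=0$ and $(1-T)^2>\Delta/(2\lambda^*)$.
\item[(iii)] With two types, monotonicity of $z$ is \eqref{eq:M}, and the plateau in $z$ is the distortion $x_L=1-dg$ of Theorem~\ref{thm:binary}(ii).
\end{itemize}
\end{theorem}

Part (ii) does not rely on the ironing in part (i). It rests on the following inequality.

\begin{lemma}[Rescaling]\label{lem:rescale}
Let $w:[0,1]\to[0,\infty)$ be nondecreasing, $\frac12\le T<1$, and $2K(1-T)^2\ge1$. Then
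\[
\int_{1/2}^1(2\theta-1)\,w\,d\theta\ \le\ K\int_T^1(\theta-T)\,w\,d\theta .
\]
If equality holds and $(T,K)\ne(\frac12,2)$, then $w$ is constant on $(\frac12,1)$.
\end{lemma}

In the application, $w$ measures the part of the index $z$ that supply alone cannot deliver. Raising it earns revenue from the types above $\frac12$ and uses up obedience on the types above $T$. The cost falls on higher types than the benefit does, so a rising $w$ cannot beat a flat one.

\begin{remark}[The original hypotheses]\label{rem:dict}
Sun states part (ii) through the zero $\theta_\lambda=m+\Delta\beta_0/(\lambda\beta_1)$ of $s_\lambda$ and the plateau condition
\[
\int_{1/2}^1\psi\,d\theta+\frac1c\int_{\theta_\lambda}^1s_\lambda\,d\theta=\frac14-\frac{\lambda(1-\theta_\lambda)^2}{2\Delta}=0 .
\]
Eliminating $\lambda$ gives $\theta_\lambda=T_0$. The hypothesis of conflicting margins is thus $T_0>\frac12$. Self-obedience, $\int_0^{T_0}(\theta-m)\,d\theta\le0$, is $T_0\le2m$, which says that the formula for $\bar\phi$ is nonnegative at $T_0$. Sun's two cases are $\frac12<T_0\le2m$ and $\frac12\le2m<T_0$, and their union is our hypothesis. The case $2m<\frac12$ is left undeveloped there (Remark 4), and we give no closed form for it either. Uniqueness concerns $(x,\phi)$ in both papers, since several signals can induce the same $\phi$.
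\end{remark}

\begin{example}
Take $H=5/2$, $L=1$, and $\beta(\theta)=1/5+\theta/2$. Then $m=2/5$, $T=(13-\sqrt{73})/8\approx0.557$, $\bar\phi\approx0.404$, and $\lambda^*\approx3.822$. The bound \eqref{eq:value} below gives revenue $0.3589$. These values agree with Sun's Example 2.
\end{example}

\section{Correlated Buyers and the Incidence of Disclosure}\label{sec:pop}

Return to two types and region \eqref{eq:region}. Seller $S_2$ now also prices a population of other buyers. They do not enter $S_1$'s revenue or constraints, so $S_1$ still uses $g^*$.

\begin{assumption}[Population]\label{ass:pop}
When the message gives posterior $\mu_A$ to $\theta=H$, seller $S_2$'s belief that buyer $i$ has value $H$ is $q_i=q_i^0+\rho_i d(\mu_A-\mu)$. The exposure $\rho_i\ge0$ is \emph{admissible}: $q_i\in[0,1]$ for all $\mu_A\in[0,1]$.
\end{assumption}

At belief $q$, a buyer's surplus plus $S_2$'s profit on her is
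\[
\Sigma(q)=Hq+L(1-q)\ind\{q\le q^*\}.
\]
The externality on $i$ is $W_i=\E[\Sigma(q_i)]-\Sigma(q_i^0)$. The rule $g^*$ reveals with probability $r=\mu g=(\mu-\pi)/(1-\pi)$. The beliefs after revelation and after pooling are
\[
q_i^R=q_i^0+\rho_id(1-\mu),\qquad q_i^P=q_i^0-\rho_id(\mu-\pi).
\]
They equal $q^*$ at the respective exposures
\[
\underline\rho_i=\frac{q^*-q_i^0}{d(1-\mu)},\qquad \bar\rho_i=\frac{q_i^0-q^*}{d(\mu-\pi)} .
\]

\begin{theorem}[Incidence; Sun, Theorem 3]\label{thm:inc}
Under Assumption~\ref{ass:pop}, on region \eqref{eq:region}, the rule $g^*$ has the following effects.
\begin{itemize}
\item[(i)] The externality is
\[
W_i=\begin{cases}-rL(1-q_i^R)\,\ind\{q_i^R>q^*\}&\text{if }q_i^0\le q^*,\\ (1-r)L(1-q_i^P)\,\ind\{q_i^P\le q^*\}&\text{if }q_i^0>q^*.\end{cases}
\]
It is nonzero exactly when $\rho_i>\underline\rho_i$ and $q_i^R<1$ in the first case, and exactly when $\rho_i\ge\bar\rho_i$ in the second.
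\item[(ii)] Let $\rho_i$ vary over admissible exposures. If $q_i^0\le q^*$, the harm is quasi-concave: it is zero up to $\underline\rho_i$, and beyond that point it decreases strictly from the unattained supremum $rL(1-q^*)$. If $q_i^0>q^*$, the gain is zero below $\bar\rho_i$, equals $(1-r)L(1-q^*)$ there, and then increases strictly.
\item[(iii)] If both groups with $W_i\neq0$ have positive mass, disclosure moves surplus from the first, who lose discounts, to the second, who gain them. This holds even when the aggregate externality is zero.
\end{itemize}
\end{theorem}

\section{Conclusion}\label{sec:conc}

Both of Sun's explicit mechanisms can be verified by bounding revenue and reading off the equality case. With two types, the bound charges a fixed price for the gap between the discount probabilities. With uniform types, it shows that a flat index above the monopoly cutoff earns the most for the obedience it uses. Uniqueness comes from the same inequalities as optimality, and the incidence on other customers follows by counting the low-value trades created or lost.

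\appendix

\section{Proofs for Sections 3--4}

\noindent\textbf{Proof of Lemma~\ref{lem:obed}.} Let $q$ be $S_2$'s belief, the expectation of $\beta$ given the message. By iterated expectations, the outer terms of \eqref{eq:obed} are $\E[(q-q^*)\ind\{q\le q^*\}]$ and $\E[(q-q^*)\ind\{q>q^*\}]$. This gives both signs and the equality case.

Conversely, send one message with probability $\phi(b)$ and a second otherwise. Obedience says that the first induces a belief at most $q^*$. (If it has probability zero, attribute it to the lowest type.) The second induces a belief above $q^*$, since $\E[(\beta-q^*)(1-\phi)]\ge\bar q-q^*>0$. \hfill$\square$

\medskip
\noindent\textbf{Proof of Lemma~\ref{lem:bound}.} By \eqref{eq:payoff}, the incentive constraints of the low and high types are the left and right halves of
\begin{equation}\label{eq:IC}
L(x_H-x_L)-\Delta\ell\delta\ \le\ t_H-t_L\ \le\ H(x_H-x_L)-\Delta h\delta .
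\end{equation}
The outer terms differ by $\Delta(x_H-x_L-d\delta)$, which gives \eqref{eq:M}. Low-type participation is $t_L\le Lx_L+\Delta\ell\phi_L$. Hence
\begin{align*}
R=t_L+\mu(t_H-t_L)&\le Lx_L+\mu H(x_H-x_L)+\Delta\ell\phi_L-\Delta\mu h\delta\\
&=Mx_H-(M-L)x_L-e(x_H-x_L)+\Delta\ell\phi_L-\Delta\mu h\delta\\
&\le M-ed\delta+\Delta\ell\phi_L-\Delta\mu h\delta ,
\end{align*}
where the last step uses $x_H\le1$, $x_L\ge0$, and \eqref{eq:M}. Since $M>L$ exactly when $\mu>q^*$, and $e>0$ exactly when $\mu<q^*$, the equality conditions are as stated.

If $\delta\ge0$, the stated supplies lie in $[0,1]$ and satisfy \eqref{eq:M}. Choose payments so that low-type participation and the right half of \eqref{eq:IC} bind. The left half is then equivalent to \eqref{eq:M}. The high type earns his payoff from the low contract, $\Delta(x_L+d\phi_L)\ge0$. So all constraints hold. \hfill$\square$

\medskip
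\noindent\textbf{Proof of Theorem~\ref{thm:binary}.} If $\ell>q^*$, no message is discounted and signals are irrelevant. If $\bar q\le q^*$, then \eqref{eq:obed} gives $0\le\E[(\beta-\bar q)(1-\phi)]=\mu(1-\mu)d\delta$. So $R\le M+\Delta\ell$ by \eqref{eq:bound}, and privacy, which has $\phi\equiv1$, attains this.

Now let $\ell<q^*<\bar q$. Privacy has $\phi\equiv0$ and earns $M$. Obedience rearranges to $\delta\ge g\phi_L$, so a signal induces a discount exactly when $\phi_L>0$. By Lemmas~\ref{lem:obed} and~\ref{lem:bound}, the largest revenue at a given $\phi_L$ is
\[
M+\Gamma\phi_L,\qquad \Gamma=\Delta(\ell-\mu hg)-edg,
\]
and it is attainable exactly when obedience binds.

\emph{The sign of $\Gamma$ is the sign of $q^*-\mu h$.} Substituting $\mu g(h-q^*)=\bar q-q^*$ and $\bar q=\ell+\mu d$ gives
\[
\frac{\mu(h-q^*)}{d}\,\Gamma=H(q^*-\mu h)\cdot\mu(1-q^*)\ -\ e\cdot(\bar q-q^*),\qquad e=H(q^*-\mu)^+ .
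\]
If $q^*\le\mu h$, then $e=0$ and the claim is clear. If $q^*>\mu h$, the first product is the larger, because
\[
e\le H(q^*-\mu h)\qquad\text{and}\qquad 0<\bar q-q^*<\mu(h-q^*)\le\mu(1-q^*).
\]
This proves the characterization and the assertions outside \eqref{eq:region}.

On \eqref{eq:region}, optimality requires $\phi_L=1$ and binding obedience, so $\delta=g$. Every discount message then induces the belief $q^*$, and every other message comes only from the high type. This is $g^*$. The supplies, rents, and binding constraints are those of Lemma~\ref{lem:bound} at $\delta=g$, where $0<dg<1$. The distortion cost is the term $edg$ of $\Gamma$. If $\theta$ is observable, $S_1$ collects $\E[\theta+\Delta\beta\phi]$, which is maximized at the largest obedient pair $(\phi_L,\phi_H)=(1,1-g)$. This is again $g^*$.

Finally, the left side of \eqref{eq:identity} is at least $\mu(h-q^*)\Gamma/d>0$, because $L-\mu H\le e$. Writing $\bar q-q^*=(1-\mu)\ell-(q^*-\mu h)$ shows that it equals $H(1-\mu)[q^*(q^*-\mu h)-(q^*-\mu)\ell]$, which is the right side. \hfill$\square$

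\section{Proofs for Section 5}\label{app:cont}

\noindent\textbf{Proof of Lemma~\ref{lem:rescale}.} Substitute $\theta=a(u)=(1+u)/2$ on the left and $\theta=b(u)=T+(1-T)u$ on the right. The claim becomes
\[
\frac12\int_0^1u\,w(a(u))\,du\ \le\ K(1-T)^2\int_0^1u\,w(b(u))\,du ,
\]
which holds because $a\le b$ and $\frac12\le K(1-T)^2$.

Suppose equality holds. If $2K(1-T)^2>1$, then $w(b(u))=0$ for almost every $u$, so $w=0$ on $[0,1)$. Otherwise $T>\frac12$, and $w$ is constant on $(a(u),b(u))$ for almost every $u$. Each $\theta\in(\frac12,1)$ lies in this interval for all $u$ slightly below $2\theta-1$. So $w$ is locally constant, hence constant, on $(\frac12,1)$. \hfill$\square$

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:cont}.} \emph{Reduction.} The payoff \eqref{eq:payoff} equals $\theta z(b)-\tau(b)$, where $\tau=t-\Delta\beta_0\phi$. For such payoffs with $z$ bounded, truth-telling is optimal if and only if $z$ is nondecreasing and the truthful payoff satisfies $U(\theta)=U(0)+\int_0^\theta z$ \citep[Lemma 2]{Myerson}. Participation is then $U(0)\ge0$, and Fubini's theorem gives $R=\E[\psi z+\Delta\beta_0\phi]-U(0)$. With Lemma~\ref{lem:obed}, the seller's problem is \eqref{eq:P}.

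The feasible set is nonempty, convex, bounded, and closed in $L^2(F)^2$, hence weakly compact. The objective is linear, and it is continuous because the monotone function $\psi$ is bounded. So a solution exists.

On feasible pairs the objective is at most $\Lag_\lambda$, with equality exactly under complementary slackness. This proves the first sentence of (i).

\smallskip
\emph{Part (ii).} Since $T_0>\frac12>m$, we have $\beta_0>0$ and $\lambda^*>0$. Put $K=\lambda^*/\Delta$, so that $s_{\lambda^*}=cK(T-\theta)$. As $\frac12\le T\le T_0$, equation \eqref{eq:root} gives
\begin{equation}\label{eq:K}
2K(1-T)^2\ge1,\quad\text{with equality if and only if }T=T_0 .
\end{equation}
In particular $K\ge2$ and $(T,K)\ne(\frac12,2)$.

Take any feasible pair and let $w=(z-1)^+/c$. Then $w$ is nondecreasing and $z\le1+cw$. Also $w\le\phi$, because $x\le1$. Recall that $\psi=2\theta-1$. The integrand of $\Lag_{\lambda^*}$ satisfies
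\begin{equation}\label{eq:pointwise}
\psi z+cK(T-\theta)\phi\ \le\
\begin{cases}
c\psi+cK(T-\theta)&\theta<\frac12,\\
\psi(1+cw)+cK(T-\theta)&\frac12<\theta<T,\\
\psi(1+cw)-cK(\theta-T)w&\theta>T.
\end{cases}
\end{equation}
The last two lines use $\psi>0$ and $w\le\phi\le1$. For the first, write the left side as $\psi x+c[\psi+K(T-\theta)]\phi$. There $\psi<0$, and the bracket equals $(2T-1)+(K-2)(T-\theta)>0$.

Integrate \eqref{eq:pointwise}. By Lemma~\ref{lem:rescale} the terms in $w$ sum to at most zero, so
\begin{equation}\label{eq:value}
R\ \le\ \Lag_{\lambda^*}\ \le\ \frac{1-c}{4}+\frac{cKT^2}{2}.
\end{equation}

The pair \eqref{eq:sol} is feasible: $x\in[0,1]$ because $c\le1$, the index rises from $c$ to $1+c\bar\phi$, and obedience binds by \eqref{eq:bind}. It has $w=\bar\phi$ above $\frac12$ and makes \eqref{eq:pointwise} an equality. Its terms in $w$ sum to $c\bar\phi[1-2K(1-T)^2]/4$. This is zero, since either $T=T_0$, or $T=2m$ and $\bar\phi=0$. So \eqref{eq:sol} attains \eqref{eq:value}.

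Every solution must therefore make each step an equality. By Lemma~\ref{lem:rescale}, $w$ equals a constant $\bar w$ on $(\frac12,1)$. By \eqref{eq:pointwise}, almost everywhere, $(x,\phi)=(0,1)$ below $\frac12$, $z=1+c\bar w$ above $\frac12$, $\phi=1$ on $(\frac12,T)$, and $\phi=\bar w$ above $T$. Obedience binds because $\lambda^*>0$, so $\bar w=\bar\phi$ by \eqref{eq:bind}. This is \eqref{eq:sol}. The remaining assertions are \eqref{eq:T} and \eqref{eq:K}.

\smallskip
\emph{Part (i), ironing.} Let $z$ be nondecreasing and let $p(y)$ be the lower endpoint of $\{z>y\}$. By \eqref{eq:levels} and Fubini's theorem,
\[
\Lag_\lambda\ \le\ \int_0^{1+c}G_y(p(y))\,dy\ \le\ \int_0^{1+c}\max_pG_y(p)\,dy .
\]
The first step is an equality exactly for best splits, and the second exactly for ironings. It remains to construct an ironing with the stated property.

Let $\hat p(y)$ be the least maximizer of the continuous function $G_y$. It is nondecreasing in $y$. Indeed, if $y<y'$ and $\hat p(y')<\hat p(y)$, then over the interval between these two points $\int\gamma_y\,dF\ge\int\gamma_{y'}\,dF\ge0$. So $\hat p(y')$ also maximizes $G_y$, a contradiction. Hence $\hat z(\theta)=\int_0^{1+c}\ind\{\hat p(y)\le\theta\}\,dy$ has the endpoints $\hat p(y)$ and is an ironing.

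On an open interval where $z^*$ is nonincreasing, each $\gamma_y$ is first nonnegative and then negative, either part possibly empty. So $G_y$ is first nonincreasing and then strictly increasing, and its least maximizer is not in the interval. Thus $\hat z$ is constant there.

\smallskip
\emph{Part (iii).} On $\{L,H\}$ the function $\beta$ is affine with slope $d/\Delta$. So $c=d$, and $z_H\ge z_L$ is \eqref{eq:M}. At $x_H=\phi_L=1$ and $\phi_H=1-g$, the equation $z_L=z_H$ reads $x_L=1-dg$. \hfill$\square$

\section{Proof of Theorem~\ref{thm:inc}}

Since $\E[q_i]=q_i^0$, the definition of $\Sigma$ gives, for any signal,
\[
W_i=L\,\E\big[(1-q_i)\big(\ind\{q_i\le q^*\}-\ind\{q_i^0\le q^*\}\big)\big].
\]
Only a message that changes the price contributes. Under $g^*$ we have $q_i^P\le q_i^0\le q_i^R$, so only revelation can remove a discount and only pooling can create one. This is (i). For (ii), $1-q_i^R$ decreases strictly in $\rho_i$ and $1-q_i^P$ increases strictly, and they equal $1-q^*$ at $\underline\rho_i$ and $\bar\rho_i$ respectively. For (iii), $W_i$ is negative on the first group and positive on the second, whatever its population average. \hfill$\square$

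\begin{thebibliography}{9}

\bibitem[Calzolari and Pavan(2006)]{CP}
Calzolari, G., and A. Pavan (2006): ``On the Optimality of Privacy in Sequential Contracting,'' \emph{Journal of Economic Theory}, 130, 168--204.

\bibitem[Kamenica and Gentzkow(2011)]{KG}
Kamenica, E., and M. Gentzkow (2011): ``Bayesian Persuasion,'' \emph{American Economic Review}, 101, 2590--2615.

\bibitem[Kleiner et~al.(2021)]{KMS}
Kleiner, A., B. Moldovanu, and P. Strack (2021): ``Extreme Points and Majorization: Economic Applications,'' \emph{Econometrica}, 89, 1557--1593.

\bibitem[Laffont and Martimort(2002)]{LM}
Laffont, J.-J., and D. Martimort (2002): \emph{The Theory of Incentives: The Principal-Agent Model}. Princeton University Press.

\bibitem[Myerson(1981)]{Myerson}
Myerson, R. B. (1981): ``Optimal Auction Design,'' \emph{Mathematics of Operations Research}, 6, 58--73.

\bibitem[Riley and Zeckhauser(1983)]{RZ}
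Riley, J., and R. Zeckhauser (1983): ``Optimal Selling Strategies: When to Haggle, When to Hold Firm,'' \emph{Quarterly Journal of Economics}, 98, 267--289.

\bibitem[Sun(2026)]{Sun}
Sun, R. (2026): ``The Privacy Externality of Disclosing Correlated Data,'' arXiv:2606.15947.

\bibitem[Toikka(2011)]{Toikka}
Toikka, J. (2011): ``Ironing without Control,'' \emph{Journal of Economic Theory}, 146, 2510--2526.

\bibitem[Topkis(1978)]{Topkis}
Topkis, D. M. (1978): ``Minimizing a Submodular Function on a Lattice,'' \emph{Operations Research}, 26, 305--321.

\end{thebibliography}

\end{document}
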